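# The exact precision needed to approximate one Markov chain by another

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jerrum gave sufficient conditions on the one-step error δ under which a perturbed Markov chain stays within Prohorov distance ε of the stationary law of an ideal chain. The conditions depend on the mixing time τ and the Lipschitz constant L of the ideal kernel. Under the same hypotheses we determine the largest admissible δ. For L ≤ 1 our answer is exact up to universal constants, and for L > 1 it is exact up to universal constants and a constant factor in τ. At the critical value L = 1, writing ℓ = ln(1/ε), Jerrum's ε/(τ²ℓ²) becomes ε/(τℓ + τ²ℓ/ln ℓ). In the corresponding Wasserstein problem, the optimal modulus of continuity is δ ln(1/δ)/ln ln(1/δ), which is smaller than the familiar δ ln(1/δ).

## 1. Setting and previous results

Let (Ω,d) be a complete separable metric space, and put F^r = {x : d(x,F) ≤ r}. Call probability measures μ, ν **(r,p)-close** if μ(F) ≤ ν(F^r) + p for all closed F. By Strassen's theorem [11], this holds if and only if some coupling has Pr[d(X,Y) > r] ≤ p. The relation is therefore symmetric, and its parameters add under composition.

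The Prohorov distance ρ(μ,ν) is the least ε for which μ and ν are (ε,ε)-close. We also use the Wasserstein distance for min(d,1):

$$W(\mu,\nu)=\sup\{\mu f-\nu f:\ f:\Omega\to[0,1]\text{ is 1-Lipschitz}\}.$$

For a Markov kernel P, put Δ(0) = 1 and Δ(n) = sup_{x,y} ‖Pⁿ(x,·) − Pⁿ(y,·)‖_TV for n ≥ 1. We assume that, for some L > 0 and some integer τ ≥ 1:

- **(H1)** ρ(P(x,·),P(y,·)) ≤ L d(x,y) for all x, y.
- **(H2)** Δ(τ) ≤ 1/e.

Then P has a unique stationary law π, and ‖νPⁿ − π‖_TV ≤ Δ(n) ≤ e^{−⌊n/τ⌋} for every ν.

A **δ-perturbation** of P is a kernel P̂ on a subset of Ω with ρ(P̂(x,·),P(x,·)) ≤ δ throughout that subset. A **δ-orbit** is a sequence of laws (μ_t)_{t≥0} with ρ(μ_{t+1},μ_tP) ≤ δ. Integrating the defining inequality shows that μ_t = P̂^t(x,·) is a δ-orbit.

These are the hypotheses of Jerrum [4]. His parameters λ > 0 and C reduce to ours on dividing the metric by λ, which gives L = λC. He assumes only separability, but one may pass to the completion: P extends by (H1), and (H2) persists because total variation is weakly lower semicontinuous.

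**Jerrum's theorem [4].** Let t_ε = ⌈τ ln(2e/ε)⌉. Then ρ(P̂^t(x,·),π) ≤ ε for all t ≥ t_ε, provided

$$\delta\le\frac{(1-L)\varepsilon}{2t_\varepsilon}\ \ (L<1),\qquad \delta\le\frac{\varepsilon}{t_\varepsilon(t_\varepsilon+1)}\ \ (L=1),\qquad \delta\le\frac{(L-1)^2\varepsilon}{2L^{t_\varepsilon+1}}\ \ (L>1).$$

His examples show that linear, quadratic and exponential dependence on τ all occur when ε is a fixed constant.

I know of no sharper Prohorov bound under these hypotheses. The later theory, surveyed in [9], includes the following related results.

- For perturbations in total variation (Jerrum's λ = 0), Mitrophanov [7] gives error O(τδ).
- Rudolf and Schweizer [8] assume that Pⁿ contracts a Wasserstein distance by a factor Cαⁿ with α < 1, and obtain Wasserstein error Cδ/(1−α). See also [5]. Converting such a bound into a Prohorov bound loses a square root. Moreover, Theorem 3 below shows that at L = 1 no bound linear in δ, with constant depending only on τ, can hold.
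- For operators that are non-expanding in a weak norm and converge exponentially, the standard telescoping argument gives the modulus δ ln(1/δ). This is sharp for piecewise expanding maps. See Galatolo [3], and Shardlow and Stuart [10] for a related argument for Markov chains.

## 2. Results

Let δ\*(ε,τ,L) be the supremum of those δ for which limsup_t ρ(P̂^t(x,·),π) ≤ ε holds for every space, every P satisfying (H1) and (H2), every δ-perturbation, and every starting point. Put

$$\ell=\ln(1/\varepsilon),\qquad \ell_*=\frac{\ell}{\ln\ell},\qquad S(t)=\frac{L^t-1}{L-1}\quad(S(t)=t\text{ if }L=1),$$

and

$$H(\sigma)=\begin{cases}S(\sigma\ell)+\sigma S(\sigma\ell_*)&\text{if }\sigma\ln L\le1,\\ S(\sigma\ell)+\sigma S(\sigma\ell)&\text{if }\sigma\ln L>1.\end{cases}$$

**Theorem 1.** There are universal constants K and ε₀ > 0 such that, for all ε ≤ ε₀, τ ≥ 1 and L > 0,

$$\frac{\varepsilon}{K\,H(K\tau)}\le\delta^*(\varepsilon,\tau,L)\le\frac{K\varepsilon}{H(\tau/K)}.$$

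Moreover, if δ ≤ ε/(K H(Kτ)), then every δ-orbit satisfies ρ(μ_t,π) ≤ ε for all t ≥ 3τℓ.

For L ≤ 1 and t ≥ 1, the quantity S(t) lies between ½ min{t, 1/(1−L)} and min{t, 1/(1−L)}. So **for all L ≤ 1**, with universal implied constants,

$$\delta^*\asymp\frac{\varepsilon}{\min\{\tau\ell,\frac1{1-L}\}+\tau\min\{\tau\ell_*,\frac1{1-L}\}}.$$

| Regime | Jerrum's sufficient δ | Exact order of δ\* |
|---|---|---|
| 1 − L ≥ 1/(τℓ_\*) | (1−L)ε/(τℓ) | (1−L)ε/τ |
| L = 1 | ε/(τ²ℓ²) | ε/(τℓ + τ²ℓ/ln ℓ) |

The constants in Theorem 1 are not optimised. The first step of its proof is an explicit bound, which relaxes all three of Jerrum's conditions with the same burn-in time.

**Theorem 2.** For every δ-orbit and all t ≥ n,

$$\rho(\mu_t,\pi)\le\Delta(n)+\delta\sum_{j<n}\Delta(j)S(n-j)\le e^{-\lfloor n/\tau\rfloor}+2\tau\delta S(n).$$

Taking n = t_ε and replacing each Δ(j) in the sum by 1 recovers Jerrum's theorem. For his ball-walk application, where L = ½, Theorem 2 shows that δ ≤ ε/(8τ) suffices.

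For L > 1 the factor K in Theorem 1 enters an exponent. When τ and L > 1 are fixed, Theorem 2 and Example A below give the exact order δ\* ≍ ε^{1+τ ln L}. Thus the exponent of ε in Jerrum's third case cannot be improved.

**Theorem 3.** Let L = 1, τ ≥ 2 and ε ≤ ε₀. Define δ\*_W as δ\* was defined, with W in place of ρ in the conclusion. Then, with universal constants,

$$\delta^*_W\asymp\frac{\varepsilon\ln\ell}{\tau^2\ell}.$$

In particular, for fixed τ the worst-case Wasserstein error has order δ ln(1/δ)/ln ln(1/δ).

**Idea of the proof.** Mixing reduces the oscillation of a test function by a constant factor every τ steps. This suggests that the function can keep its slope for τℓ steps. We show that keeping the slope across a range of scales forces the chain to transmit information about its starting point, and that this information accumulates over well-separated scales. Condition (H2) limits the total, so the slope survives for only O(τℓ_\*) steps. Besides standard telescoping, the proof uses the gluing of couplings along a path, as in Bubley and Dyer [1].

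## 3. Proof of Theorem 2

Put c_k = Σ_{j≤k} L^{k−j}Δ(j). We claim that if μ and ν are (s,s)-close, then μP^k and νP^k are (L^k s, c_k s)-close. The case k = 0 is immediate.

For k ≥ 1, couple X ∼ μ and Y ∼ ν with Pr[d(X,Y) > s] ≤ s, and consider

$$P^k(X,F)-P^k(Y,F^{L^ks}).$$

This is always at most Δ(k). If d(X,Y) ≤ s, then P(X,·) and P(Y,·) are (Ls,Ls)-close, so by induction it is at most Lsc_{k−1}. Its expectation is therefore at most s(Lc_{k−1} + Δ(k)) = sc_k, proving the claim.

Apply the claim to μ_{t−k} and μ_{t−k−1}P for 0 ≤ k < n, and compose. The distances add to δS(n), and the probabilities add to δΣ_{j<n}Δ(j)S(n−j). The second sum is at least the first, and Σ_jΔ(j) ≤ 2τ. This proves Theorem 2. It also shows that

$$\mu_t\text{ and }\mu_{t-n}P^n\text{ are }\big(\delta S(n),\,2\tau\delta S(n)\big)\text{-close}.\tag{1}$$

∎

## 4. A mixing kernel transmits at few scales

**Lemma 4.** Let R be a kernel and π a law with ‖R(x,·) − π‖_TV ≤ 1/20 for all x. Let β > 0. Suppose that for each j = 1,…,n we have a universally measurable g_j : Ω → [0,1], a number β_j ≥ β, and a random quadruple (X⁺,X⁻,Y⁺,Y⁻), depending on j, such that:

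- **(a)** The laws of X⁺ and X⁻ are within 1/20 of π in total variation. Given (X⁺,X⁻), each Y^± has law R(X^±,·).
- **(b)** E(β_j − g_j(Y⁺) + g_j(Y⁻))₊ ≤ β_j/10.
- **(c)** With probability at least 1 − 1/(20n), we have |g_i(Y⁺) − g_i(Y⁻)| ≤ β/(10n) for all i < j.

Then n ≤ 1000/β².

*Proof.* **Step 1: making the quadruples stationary.** Fix j. Let ν^± be the law of X^±, and put φ^± = d(ν^±∧π)/dν^±. Multiply the law of the quadruple by φ⁺(X⁺)φ⁻(X⁻). This removes mass at most 1/10, and leaves X-marginals ξ^± ≤ π.

Restore the mass by adding quadruples in which X⁺ = X⁻ is distributed according to the measure π − (ξ⁺+ξ⁻)/2, and Y⁺ = Y⁻ ∼ R(X⁺,·). Call the resulting probability law ν_j.

Under ν_j, the conditional-law statement in (a) still holds, as does (c). Condition (b) holds with β_j/5 on the right. In addition, X^s ∼ π when s is an independent fair sign.

**Step 2: chaining them.** Start with X₀ ∼ π and Y₀ ∼ R(X₀,·). At stage j, use the joint law of a ν_j-quadruple and an independent fair sign s′ as follows, with fresh randomness for each draw.

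1. Draw (X⁺,X⁻,s′) from its conditional law given X^{s′} = X_{j−1}.
2. Put Y^{s′} = Y_{j−1}. Draw Y^{−s′} from its conditional law given (X⁺,X⁻,s′,Y^{s′}).
3. Draw a fair sign s_j, and put (X_j,Y_j) = (X^{s_j},Y^{s_j}).

Let 𝓕_j be generated by all X-variables and signs up to stage j. We claim that X_j ∼ π, and that Y_j has conditional law R(X_j,·) given 𝓕_j.

Assume this for j − 1. Then (X⁺,X⁻,s′) has the correct law. Given this triple and 𝓕_{j−1}, the variable Y^{s′} has law R(X^{s′},·). Hence (Y⁺,Y⁻) has the conditional law prescribed by ν_j. So the stage-j quadruple has law ν_j, and the claim follows for j.

**Step 3: a test statistic.** Put Φ = Σ_j s_j g_j(Y_n). If Y_n were replaced by an independent sample from π, this sum would have second moment at most n. Given the signs, the law of Y_n is within 1/20 of π. Hence

$$\Pr[\Phi\ge n\beta/10]\le\frac1{20}+\frac{100}{n\beta^2}.\tag{2}$$

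On the other hand, s_j g_j(Y_j) = d_j + s_j m_j. Here d_j and m_j are half the difference and half the sum of g_j(Y⁺) and g_j(Y⁻) at stage j. We have three estimates.

- By (b) and Markov's inequality, with probability at least 3/5 we have Σ(β_j − 2d_j)₊ ≤ ½Σβ_j. In that case Σd_j ≥ nβ/4.
- The sum Σs_jm_j is a martingale with increments bounded by 1. So it is at least −nβ/20 with probability at least 1 − 400/(nβ²).
- Both Y_{j−1} and Y_j belong to the stage-j pair {Y⁺,Y⁻}. So (c) shows that, with probability at least 19/20, |g_j(Y_n) − g_j(Y_j)| ≤ β/10 for every j.

Together these give Pr[Φ ≥ nβ/10] ≥ 11/20 − 400/(nβ²). Comparison with (2) gives nβ² ≤ 1000. ∎

## 5. The multiscale estimate

Put

$$b=3\tau,\quad R=P^b,\quad \eta=1/20,\quad z=1.01,\quad \Lambda=\max(1,L)^b.$$

Then Δ(b) ≤ e^{−3} < η. **In this section assume Λ ≤ 1.001.**

An *edge* is a pair e = (x,y). Write ē = (y,x), d(e) = d(x,y), |e| = bΛd(e), and ∇f(e) = f(x) − f(y). A *path* γ is a finite sequence of points. Functions on edges, including |·|, extend to paths by summation.

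**The edge kernel.** For each (x,y), consider the couplings of P(x,·) and P(y,·) under which the distance exceeds Ld(x,y) with probability at most Ld(x,y). They form a nonempty compact set, and this family of sets has closed graph. A Borel set with nonempty compact sections has a Borel selection [6, Theorem 18.18]. Choose one, average it with its reversal, and let Q be the b-th power of the resulting kernel on edges.

Then Q commutes with reversal, and Q((x,y),·) couples R(x,·) with R(y,·). Call a transition e → e′ *intact* if d(e′) ≤ L^b d(e), and *broken* otherwise. It is broken with probability at most Σ_{j=1}^b L^j d(e) ≤ |e|. Let Q₀ be the restriction of Q to intact transitions.

By gluing couplings (see [2, §11.8]), we can *push* a path γ to a random path γ′ in which each edge has made a Q-transition.

**Proposition 5.** There are universal constants T₀ and C₁ ≥ 1 with the following property. Let T ≥ T₀ be an integer, and put

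$$m=C_1T/\ln T,\qquad a_k=\Lambda^k\min\{3,z^{m-k}\}.$$

Let f : Ω → [0,1] and w₀ : Ω² → [0,1] be Borel, with ∇f(e) ≤ |e| + w₀(e) for all e. Define

$$w_k=Q_0^kw_0,\qquad v_k(e)=\sum_{j\le k}\big(w_j(e)+w_j(\bar e)\big).$$

Then for 0 ≤ k ≤ T and every edge e,

$$\nabla R^kf(e)\le z^{-k}\eta^T+a_k|e|+w_k(e)+T^{-2}v_k(e).\tag{3}$$

Also, Σ_k a_k = O(mΛ^m).

*Proof.* The last assertion holds because Λ/z ≤ 1.001/1.01 < 1.

Write f_k = R^k f. Its oscillation is at most η^k, so

$$\nabla f_{k+1}(e)\le Q_0\nabla f_k(e)+\eta^k|e|.\tag{4}$$

By induction,

$$\nabla f_k(e)\le w_k(e)+3\Lambda^k|e|.\tag{5}$$

It remains to prove (3) with Λ^k z^{m−k} in place of a_k.

**Step 1: slopes and potentials.** Put θ = T^{−3} and

$$u_k=z^k(\nabla f_k-w_k-k\theta v_k).$$

Since Q₀v_k ≤ v_{k+1}, inequality (4) gives

$$u_{k+1}(e)\le zQ_0u_k(e)+z|e|-\theta z^{k+1}v_{k+1}(e).\tag{6}$$

For 0 < A ≤ 1, let s(k,A) be the least a ≥ 0 such that

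$$u_k(\gamma)\le A+a\Lambda^k|\gamma|\quad\text{for every path }\gamma.$$

This is nonincreasing in A, and is at most 3z^k by (5). We have s(0,A) ≤ 1. Also s(k,1) = 0, because u_k(γ) ≤ (zη)^k ≤ 1.

Define

$$h_{k,A}(x)=\sup\{u_k(\gamma)-s(k,A)\Lambda^k|\gamma|:\ \gamma\text{ starts at }x\},$$

allowing the one-point path. The strict superlevel sets of this function are analytic, so it is universally measurable. The definition of s, and prepending an edge to a path, give

$$0\le h_{k,A}\le A,\qquad \nabla h_{k,A}(e)\ge u_k(e)-s(k,A)\Lambda^k|e|.\tag{7}$$

Push a path γ once. Use (7) on the intact edges and ∇h_{k,A} ≥ −A on the broken ones. The laws of the two new endpoints are within η in total variation, and the expected number of broken edges is at most |γ|. Therefore

$$Q_0u_k(\gamma)\le s(k,A)\Lambda^{k+1}|\gamma|+\eta A+A|\gamma|.$$

Since zη ≤ 1/16, inequality (6) yields

$$s(k+1,A/16)\le z\,(s(k,A)+2).\tag{8}$$

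**Step 2: scales.** Let κ = ⌊¼ log₁₆T⌋ and B = 16^κ. For large T we have T^{1/5} ≤ B ≤ T^{1/4}. Put A_i = B^{−i}, and let I be the least index with A_I ≤ η^T. Then I ≤ 16T/ln T ≤ T.

Set k_{I+1} = T. For i = I, I−1,…,0, choose k_i ∈ {0,…,k_{i+1}} maximising s(·,A_i), and call the maximum M_i. Then k_i is nondecreasing in i, M₀ = 0, and for i ≥ 1,

$$s(k,A_i)\le M_i,\qquad s(k,A_{i-1})\le M_{i-1}\qquad(k\le k_i).\tag{9}$$

Applying (8) min(κ,k_i) times gives

$$M_i\le z^\kappa(M_{i-1}+1+2\kappa)\le B(M_{i-1}+1).$$

Call i *bad* if i ≥ 6 and M_i > 2M_{i−1} + 1000. We will show that there are at most 30000B² bad indices. It then follows that

$$M_I+1000\le1000\cdot2^I B^{30000B^2+5}\le z^{C_1T/\ln T}$$

for a universal C₁. For k ≤ T we have u_k(e) ≤ η^T + M_IΛ^k|e|, and dividing by z^k gives the required inequality.

**Step 3: a bad index supplies a quadruple.** Fix a bad i, and write A = A_i and M = M_i. Then BA ≤ B^{−5} ≤ 1/T. Since 1000 < M ≤ 3z^{k_i}, we have k_i ≥ 2. Put k = k_i − 2.

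By the minimality in the definition of s(k+2,A), there is a path γ with

$$u_{k+2}(\gamma)>A+(M-1)N,\qquad\text{where }N=\Lambda^{k+2}|\gamma|.\tag{10}$$

Push it twice, γ → γ′ → γ″. Let X⁺, X⁻ be the first and last points of γ′, and let Y⁺, Y⁻ be those of γ″. This quadruple satisfies condition (a) of Lemma 4.

Let D count the edges broken in either push, so that ED ≤ (1+Λ)|γ| ≤ 2N. Let U be the sum of u_k over the other edges of γ″. Those edges form at most D + 1 paths, so (9) gives

$$U\le(D+1)A+MN,\qquad U\le(D+1)BA+MN/2.\tag{11}$$

Define

$$Z=(D+1)A+MN-U\ge0,\qquad G=A+MN/2.$$

Note that ED ≤ 2N ≤ G/250. Applying (6) twice gives

$$z^{-2}u_{k+2}(\gamma)\le \mathrm EU+2N-\theta z^kv_{k+2}(\gamma).$$

Combine this with (10), using 1 − z^{−2} < 1/50 and M > 1000:

$$\mathrm EZ+\theta z^kv_{k+2}(\gamma)\le(1-z^{-2})(A+MN)+5N\le G/20.\tag{12}$$

The second inequality in (11) gives Z ≥ G − (D+1)BA. Taking expectations gives G/20 ≥ G − BA − G/250. Thus

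$$G\le2BA,\qquad MN\le4BA.\tag{13}$$

Put h = h_{k,BA}. By (7) and (9),

$$h(Y^+)-h(Y^-)\ge U-MN/2-D\cdot BA\ge G-Z-D.$$

Hence E(G − h(Y⁺) + h(Y⁻))₊ ≤ G/20 + G/250 ≤ G/10. So condition (b) holds with

$$g_i=h/(BA),\qquad \beta_i=G/(BA)\ge1/B.$$

**Step 4: coarser potentials barely change.** We have Pr[D > 0] ≤ G/250 ≤ 1/(125T). By (12) and (13),

$$\mathrm E[z^kv_k(\gamma'');\,D=0]\le z^kv_{k+2}(\gamma)\le BAT^3/10.$$

By Markov's inequality, with probability at least 1 − 1/(20T),

$$D=0\quad\text{and}\quad z^kv_k(\gamma'')\le4BAT^4.\tag{14}$$

Assume (14), and let j < i be bad. Put k′ = k_j − 2 ≤ k and h′ = h_{k′,A_{j−1}}, so that g_j = h′/A_{j−1}. By monotonicity and (9),

$$s(k',A_{j-1})\le s(k',A)\le M.$$

Let σ be either orientation of γ″, and σ̄ the opposite one. Then

$$\nabla h'(\sigma)\ge u_{k'}(\sigma)-MN,\qquad u_{k'}(\bar\sigma)\le A+MN.$$

The gradient terms cancel when the two orientations are added, so

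$$u_{k'}(\sigma)+u_{k'}(\bar\sigma)\ge-2z^kv_k(\gamma'').$$

These three inequalities, with (13) and (14), give

$$\nabla h'(\sigma)\ge-A-2MN-8BAT^4\ge-17BAT^4.$$

This holds for both orientations. Therefore |g_j(Y⁺) − g_j(Y⁻)| ≤ 17T⁴B^{j−i}. If i − j ≥ 30, the right side is at most 17T^{−2} ≤ 1/(10BT) for large T.

Now take the bad indices in one residue class modulo 30, in increasing order. There are at most T of them, so they satisfy condition (c) with β = 1/B. By Lemma 4 there are at most 1000B² of them. This is the bound required in Step 2. ∎

## 6. Sufficiency in Theorems 1 and 3

Constants in O(·) below are universal and do not depend on K. Put

$$T=\lceil\log_{20}(1000/\varepsilon)\rceil,\qquad n=bT.$$

For small ε₀ we have T ≥ T₀, ℓ/3 ≤ T ≤ ℓ/2, and Δ(n) ≤ η^T ≤ ε/1000. Fix a δ-orbit with δ ≤ ε/(K H(Kτ)), and a time t ≥ 3τℓ ≥ 2n.

**Cases covered by Theorem 2.** Suppose that Λ > 1.001, so that Kτ ln L > 1 for large K. Or suppose that L < 1 and 1/(1−L) ≤ τℓ_\*. In either case τS(n) ≤ 2H(Kτ), and Theorem 2 gives ρ(μ_t,π) ≤ ε for large K.

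**The remaining case.** Now Proposition 5 applies, with m = O(ℓ_\*). For large K,

$$\tau m\Lambda^m=O(S(K\tau\ell_*)).$$

For L ≥ 1 this follows from xL^x ≤ S(2x) at x = bm. For L < 1 it follows from S(Kτℓ_\*) ≥ τℓ_\*/2. Consequently

$$\delta\tau^2m\Lambda^m=O(\varepsilon/K),\qquad \delta S(2n)\le\varepsilon/K.\tag{15}$$

Put

$$r=\delta S(n)\le\varepsilon/20,\qquad p=2\tau r+\eta^T,\qquad \nu_{k,j}=\mu_{t-kb}R^j\quad(0\le k\le T,\ j\ge0).$$

Each ν_{k,j} is a term, of index at least n, of a δ-orbit: follow μ until time t − kb and then apply P. By (1), it is (r,p)-close to π.

Fix a nonempty closed set F. We must show that μ_t(F) ≤ π(F^ε) + ε. If π(F^ε∖F^r) ≥ p, then μ_t(F) ≤ π(F^r) + p ≤ π(F^ε), and we are done.

Otherwise consider the closed annulus E = {x : ε/5 ≤ d(x,F) ≤ 4ε/5}. Since E^r ⊂ F^ε∖F^r,

$$\nu_{k,j}(E)\le2p\quad\text{for all }k,j.\tag{16}$$

Let ψ equal 1 on (−∞,ε/3], equal 0 on [2ε/3,∞), and be linear in between. Put

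$$r_k=\delta S(kb),\qquad f^{(k)}(x)=\psi(d(x,F)-r_k).$$

Then 1_F ≤ f^{(0)} ≤ … ≤ f^{(T)} ≤ 1_{F^ε}, and r_{k+1} − r_k = δS(b)L^{kb}.

Fix k < T. By (1), we can couple μ_{t−kb} and μ_{t−(k+1)b}R at distance at most δS(b), except with probability at most 2τδS(b). Let Γ be this coupling restricted to edges with d(e) ≤ δS(b). Then ΓQ₀^j is concentrated on edges with d(e) ≤ r_{j+1} − r_j, and its marginals are dominated by ν_{k,j} and ν_{k+1,j+1}.

Apply Proposition 5 with f = f^{(k)} and w₀ = (∇f)₊. Integrate (3) against Γ, and use ∇R^k f ≤ η^k on the exceptional event. This gives

$$(\nu_{k,k}-\nu_{k+1,k+1})f^{(k)}\le\delta S(b)(2\tau\eta^k+b\Lambda a_k)+z^{-k}\eta^T+\Gamma w_k+T^{-2}\Gamma v_k.\tag{17}$$

If d(x,y) ≤ r_{k+1} − r_k, then (f^{(k)}(x) − f^{(k)}(y))₊ ≤ f^{(k+1)}(y) − f^{(k)}(y). Hence

$$\Gamma w_k\le\nu_{k+1,k+1}\big(f^{(k+1)}-f^{(k)}\big).$$

If d(x,y) ≤ r and f^{(k)}(x) ≠ f^{(k)}(y), then x ∈ E. Since f^{(k)} is (3/ε)-Lipschitz, (16) gives

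$$\Gamma v_k=\sum_{j\le k}\Gamma Q_0^j|\nabla f^{(k)}|\le\sum_{j\le k}\frac3\varepsilon(r_{j+1}-r_j)\,2p\le\frac{6rp}\varepsilon.$$

Insert these two bounds into (17) and sum over k < T. The terms ν_{k,k}f^{(k)} telescope. Using S(b) ≤ bΛ, Σ_k z^{−k} ≤ 101 and ‖ν_{T,T} − π‖_TV ≤ η^T, we obtain

$$\mu_t(F)-\pi(F^\varepsilon)\le102\eta^T+O(\delta\tau^2m\Lambda^m)+\frac{6rp}{\varepsilon T}.\tag{18}$$

For every L we have S(n)² ≤ nS(2n). For L ≤ 1 this is immediate, and for L > 1 it follows from S(n) ≤ nLⁿ and LⁿS(n) ≤ S(2n). So (15) gives

$$\tau r^2/T\le(3\tau^2\delta)\,(\delta S(2n))=O(\varepsilon^2/K).$$

The right side of (18) is therefore at most 103η^T + O(ε/K), which is at most ε for large K. This proves the sufficiency half of Theorem 1.

**Theorem 3.** Let L = 1 and let f : Ω → [0,1] be 1-Lipschitz. Proposition 5 applies with w₀ = 0. The derivation of (17), now with the same f for every k, gives for any δ-orbit

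$$\mu_tf-\pi f\le102\eta^T+O(\delta\tau^2\ell_*).$$

This is at most ε when δ is at most a small constant times ε/(τ²ℓ_\*). ∎

## 7. Necessity in Theorems 1 and 3

In each example both chains start at the origin. The perturbed chain includes the bracketed term [+δ], and the ideal chain omits it. The symbols m, n, B and N_i are local to this section.

### Example A: displacement

Let Ω = [0,1]. With probability e^{−1/τ}, move from x to min(Lx [+δ], 1). Otherwise reset to 0.

Using the same coin for two copies verifies (H1), (H2) and the perturbation bound. The law π is the point mass at 0.

Put n = ⌈τℓ⌉ − 1. At any time t ≥ n, with probability e^{−n/τ} > ε there has been no reset in the last n steps. The perturbed chain is then at least min(1,δS(n)). Therefore

$$\delta^*\le\frac{\varepsilon}{S(\lceil\tau\ell\rceil-1)}.\tag{19}$$

### Example B: a noisy delay line

Assume τ ≥ 2 and τ ln L ≤ 16. Put

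$$q=\frac2\tau,\quad m=\Big\lfloor\frac{\ell_*}{50}\Big\rfloor,\quad n=\Big\lfloor\frac{\tau m}{20}\Big\rfloor,\quad B=m^{50},\quad N_i=4\varepsilon qB^{i-1},\quad \delta=\frac{4\varepsilon q}{S(n)}.$$

Take ε₀ small enough that m is large. Since B^m ≤ 1/ε, we have Σ_{i≤m}N_i ≤ q. Let

$$\Omega=\prod_{i=1}^m[0,N_i]\times\{0,1\},\qquad d\big((x,y),(x',y')\big)=\|x-x'\|_1+\max(1,1/L)\,|y-y'|.$$

One step has two parts.

1. Replace x₁ by min(Lx₁ [+δ], N₁), and each other x_i by min(Lx_i, N_i).
2. With probability q, perform a *shift*. Replace x by (0, x₁+U₁, …, x_{m−1}+U_{m−1}), where the U_i are independent and uniform on [0,2mN_i]. Then, using the new x, resample y as a Bernoulli variable with mean ‖x‖₁/q.

This is well defined because (2m+1)N_i ≤ N_{i+1} and ‖x‖₁ ≤ q.

**The hypotheses.** Take two states with the same y, at distance s, and use the same randomness for both. Their new x-vectors are within Ls. Their new y-values differ with probability at most q·Ls/q = Ls. For states with different y we have Ld ≥ 1, so there is nothing to check. This proves (H1), and the same coupling proves the perturbation bound.

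At a shift, any two x-vectors can be coupled to agree with probability at least 1 − (m−1)/(2m) ≥ ½. The y-values can then be made to agree too. So Δ(1) ≤ 1 − q/2 = 1 − 1/τ, which gives (H2).

**The error.** Run the ideal and perturbed chains with the same shifts and noise. By monotonicity, x̂ ≥ x coordinatewise at all times.

Put g = 2⌈τ ln m⌉. For large m we have g ≤ 3τ ln m ≤ n. Condition on a shift at a time t ≥ 2n, and consider two events:

- There are at most m − 1 shifts in (t−n, t].
- Every g consecutive times in (t−2n, t] contain a shift.

By Markov's inequality, the first fails with probability at most (1 + m/10)/m. For the second, divide the interval into blocks of length g/2. There are at most m/10 complete blocks, and each is free of shifts with probability at most m^{−2}. So both events hold with probability at least ¾.

Suppose both hold. Just after any shift, in either chain, x₁ = 0 and x_{i+1} ≤ (2m+1)N_i. Until the next shift, at most g steps later, these values grow to at most δS(g) ≤ N₁ and (2m+1)m^{48}N_i ≤ N_{i+1}, respectively. Thus no truncation occurs in (t−n, t].

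For 0 ≤ j < n, the increment δ added at time t − j passes through at most m − 1 shifts. It is therefore still present at time t, with size δL^j. Hence

$$\|\hat x\|_1-\|x\|_1\ge\delta S(n)=4\varepsilon q.$$

So, given a shift at time t, the probability that y = 1 is larger in the perturbed chain by at least 3ε. Conditioning on the time of the last shift gives

$$\liminf_{t\to\infty}\ \mu_t(y=1)-\pi(y=1)\ge3\varepsilon.$$

The sets {y = 0} and {y = 1} are at distance at least 1. Thus the limiting error exceeds ε in both ρ and W. Since n ≥ τℓ_\*/2000,

$$\delta^*\le\frac{8\varepsilon}{\tau S(\tau\ell_*/2000)}.\tag{20}$$

At L = 1 the same bound holds for δ\*_W. This completes the proof of Theorem 3.

### Example C: strong expansion

Assume τ ≥ 4 and τ ln L ≥ 16. Put q = 2/τ, and let Ω = [0,1/τ] × {0,1} with the ℓ₁ metric.

One step first replaces x by min(Lx [+δ], 1/τ). Then, with probability q, it resamples y as Bernoulli(x/q) and resets x to 0.

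Condition (H1) and the perturbation bound follow as in Example B. Every state moves to (0,0) with probability at least q/2 = 1/τ. So (H2) holds, and π is the point mass at (0,0).

Take n = ⌊τℓ/8⌋ and δ = 1/(τS(n)). A reset at a time t ≥ n is preceded by n − 1 reset-free steps with probability at least

$$(1-2/\tau)^n\ge e^{-4n/\tau}\ge\sqrt\varepsilon.$$

In that case the perturbed x has reached 1/τ, and y becomes 1 with probability ½. Hence liminf_t μ_t(y=1) ≥ √ε/2 > ε.

Finally, n − τℓ/32 ≥ τℓ/16, so

$$S(n)\ge L^{\tau\ell/16}S(\tau\ell/32)\ge S(\tau\ell/32)/\varepsilon.$$

Therefore

$$\delta^*\le\frac{\varepsilon}{\tau S(\tau\ell/32)}.\tag{21}$$

### Completing Theorem 1

Take K ≥ 2000. By (19), the first term of H(τ/K) is at most ε/δ\*. The second term is at most 8ε/δ\*, for the following reasons.

- If τ < 4, it is at most the first term.
- If τ ≥ 4 and τ ln L ≤ 16, then (τ/K) ln L ≤ 1, and (20) applies.
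- If τ ≥ 4 and τ ln L > 16, then (21) applies.

Thus δ\* ≤ 9ε/H(τ/K). ∎
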